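# A Short Proof That Tilt Problems Are PSPACE-Complete in Simple Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the full tilt model, one external signal makes all particles in a grid environment slide in the same direction until they are blocked. Fekete, Friemel, Reinhardt, and Scheffer recently proved it PSPACE-hard to decide whether all particles can be brought to the leftmost column of a simple (hole-free) environment. We give a short, self-contained proof of their theorem. It uses a single gadget, given by explicit coordinates, and needs no separate mechanism to enforce particular move sequences. The environment is only nine columns wide. Without modification, it also shows that Occupancy, Relocation, and Reconfiguration are PSPACE-complete in the full tilt model, and that Vacancy is PSPACE-complete in the single step model.

## 1 Introduction

When robots are too small to be steered one at a time, a common signal has to move all of them. *Tilt models* describe this situation on a square grid. A signal moves every particle by one unit in the *single step model* (S1), and as far as possible in the *full tilt model* (FT).

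The basic decision problems ask whether a position can be occupied or freed, or whether a target configuration can be reached. Hardness proofs are easier when obstacles may be placed anywhere. In a *simple* environment, every wall belongs to the outer boundary, and the complexity of this case in FT was left open in [1]. Fekete, Friemel, Reinhardt, and Scheffer [8] resolved it. Their main hardness theorem, from which they derive their other hardness results, concerns bringing all particles to the leftmost column.

Their proof reduces Finite Function Generation [11] to its two-generator case and then realizes arbitrary functions geometrically. To avoid holes, each function is factored into layers of adjacent transpositions and a monotone map. The transposition gadgets work only for the intended move sequences, so a further gadget must rule out all others.

### Our contributions

We reprove this theorem without realizing functions or permutations; see Table 1. Each particle walks along its own narrow strip and stores one bit, namely whether it is level with a common counter or two positions ahead of it. Every move sequence splits into rounds. A round shifts the counter, executes the instruction at which the counter points, or loses a particle for good. Since instructions may be executed in any order, no schedule has to be enforced.

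| | Proof in [8] | This paper |
|---|---|---|
| Starting point | Kozen's theorem, reduced to two generators | Turing machines, rewritten as set operations |
| Gadgets | Transposition, monotone function, composition, forcing, trap | One strip with optional nooks and pits |
| Unintended sequences | Excluded by the forcing gadget | Covered by the general rule of Lemma 4 |
| Width | Grows with the input | 9 |

*Table 1. The two reductions.*

We obtain the theorem (Theorem 2) and its consequences (Corollary 7 and Theorem 8), now for environments of constant width. The results of [8] on matrix permutations are independent of these, and we do not treat them.

### Related work

Occupancy in FT was shown NP-hard in [2] and PSPACE-complete in [1], using environments with holes. NP-hardness in simple environments was proved in [7], which views tilt models as automata. In S1, Occupancy is polynomial [4], whereas Relocation is PSPACE-complete [5]. Hardness of Vacancy in S1 was conjectured in [9] and proved in [8].

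We keep the outer frame of [8]. Particles move in separate parts attached to a common column, traps make mistakes permanent, and dead ends of the column count the particles that arrive. The doubled dead end for Vacancy also comes from [8], although our analysis of it is more direct. Nooks that hold a particle during a move appear in the permutation gadgets of the same paper.

The observation that isolated free nodes in S1 behave like particles in FT is from [5]. Lemma 3 adapts the standard encoding of space-bounded machines used for Petri nets [6, 10] and propositional planning [3]. Our own contribution is the strip and its use to store and update bits. The only result we use without proof is Savitch's theorem, NPSPACE = PSPACE [12], and only for the upper bounds.

## 2 Preliminaries

We write $[n]=\{0,\dots,n-1\}$, and $[a,b]$ for the integers from $a$ to $b$. An *environment* $B$ is a connected subgraph of the integer grid induced by a finite set $V\subset\mathbb Z^2$ of *nodes*. It is *simple* if $\mathbb Z^2\setminus V$ is connected. Its *leftmost column* consists of the nodes with minimum $x$-coordinate, and its *width* is the number of distinct $x$-coordinates. A *segment* is a maximal horizontal or vertical run of consecutive nodes.

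A *configuration* places particles, possibly labeled, on distinct nodes. The remaining nodes are *free*. The four *moves* are U, D, L, and R. In FT, a move packs the particles of each parallel segment against the end in its direction, preserving their order. In S1, a particle advances by one node if its segment has a free node somewhere ahead of it, and stays otherwise. We work in FT until Section 3.2.

Given an environment and a configuration, the following problems ask whether some move sequence

- occupies a given node (Occupancy),
- brings a given particle to a given node (Relocation),
- produces a given configuration (Reconfiguration), or
- frees a given node (Vacancy).

All four lie in NPSPACE = PSPACE in both models, since the moves can be guessed one at a time.

In FT, the first of two consecutive moves along the same axis has no effect on the outcome. As usual [7], we can therefore make a sequence *alternate* between the axes by keeping only the last move of each run. This creates no new intermediate configurations.

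A *trap* is a segment whose two end nodes have no neighbors outside the segment.

**Observation 1.** *Once an end of a trap is occupied, one of its ends is occupied at all later times.*

*Proof.* A perpendicular move does not affect the ends. A parallel move fills the end in its direction. ∎

## 3 Computational complexity in simple domains of constant width

### 3.1 PSPACE-completeness in the full tilt model

We prove the main hardness theorem of [8] with an added bound on the width.

**Theorem 2.** *Given a simple environment $B$ and a configuration $C$, deciding whether some sequence of full tilt moves brings all particles into the leftmost column of $B$ is PSPACE-hard. This holds even if $B$ has width 9.*

We first restate machine computations in terms of two kinds of *instructions* on a set $X\subseteq[n]$.

- The instruction *add $A$* applies if $A\cap X=\emptyset$, and yields $X\cup A$.
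- The instruction *remove $A$* applies if $A\subseteq X$, and yields $X\setminus A$.

An instance of Set Switching consists of sets $X_0,Y\subseteq[n]$ and instructions numbered $1,\dots,m$. A set is *reachable* if it can be obtained from $X_0$ by applying instructions, in any order and with repetition. The question is whether $Y$ is reachable.

**Lemma 3.** *Set Switching is PSPACE-hard, even if neither $\emptyset$ nor $[n]$ is reachable.*

*Proof.* Every language in PSPACE is decided by a one-tape Turing machine that stays within polynomially many cells and moves its head in every step. We may assume that it accepts by entering a fixed state with the tape blank and the head on the first cell.

Describe a machine configuration by a set $K$ containing one *fact* per cell. The fact is $(i,a,q)$ if cell $i$ holds symbol $a$ and the head is there in state $q$. It is $(i,a)$ if the cell holds $a$ and the head is elsewhere. A step of the machine is a replacement
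$$I_\tau=\{(i,a,q),\,(i',b)\}\quad\longrightarrow\quad O_\tau=\{(i,a'),\,(i',b,q')\},\qquad i'=i\pm1 .$$
Let $T$ be the polynomial-size set of all replacements $\tau$ that the machine's rules allow.

The ground set consists of all facts and all members of $T$. We encode $K$ as $K\cup T$, and let $X_0$ and $Y$ encode the initial and the accepting configuration. Each $\tau\in T$ gets two instructions: *remove $I_\tau\cup\{\tau\}$* and *add $O_\tau\cup\{\tau\}$*.

No addition applies to $K\cup T$, and the removal for $\tau$ applies exactly if $\tau$ is the machine's next step. After that removal no fact mentions the head, so no removal applies. Moreover, $\tau$ is the only missing member of $T$, and no fact about its two cells remains. Hence exactly one instruction applies, the addition for $\tau$, and it yields the encoding of the next configuration. Thus $Y$ is reachable if and only if the machine accepts.

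Finally, add two elements that occur in no instruction. Put one into both $X_0$ and $Y$, and the other into neither. ∎

#### Building a strip from a word

Let $\sigma_0\cdots\sigma_{N-1}$ be a word over $\{-,+,\times,\star\}$, and let $s_i=(-1)^i$. The *strip* of this word is the union of the *spine* $\{0\}\times[-4,4N]$ and the following sets, for $i\in[N]$:

- *post $i$*, the set $\{s_i\}\times[4i-3,4i+3]$;
- the *nook* $\{(2s_i,4i+3)\}$, unless $\sigma_i$ is $-$;
- the *pit* $[-3,3]\times\{4i+2\}$, if $\sigma_i$ is $\times$;
- the *exit* $[-4,3]\times\{4i+2\}$, if $\sigma_i$ is $\star$.

We call $\sigma_i$ the *letter* of post $i$. See Figure 1.

```
 y\x  -3 -2 -1  0  1  2  3
 12             s
 11             s  2
 10             s  2
  9             s  2
  8             s  2
  7       n  1  s  2
  6          1  s  2
  5          1  s  2
  4          1  s
  3          1  s  0  n
  2    p  p  1  s  0  p  p
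  1          1  s  0
  0             s  0
 -1             s  0
 -2             s  0
 -3             s  0
 -4             s
```

*Figure 1. The strip of the word × + −. Digits mark the posts, s the spine, and n the nooks. All of row 2 is the pit.*

Consecutive posts lie on opposite sides of the spine, and a missing node separates post $i$ from post $i+2$. Each post is therefore a segment. Nodes with $|x|\ge2$ occur only in rows congruent to 2 or 3 modulo 4, and nodes with $|x|\ge3$ only in rows congruent to 2. The spine and the pits are traps.

#### Moving along a strip

For a particle on a post, let $o\in\{\mathrm L,\mathrm R\}$ be the direction away from the spine, and let $\bar o$ be the opposite direction. A *round* is a move sequence
$$v_1\,o\,v_2\,o\cdots o\,v_t\,\bar o,\qquad t\ge1,\quad v_1,\dots,v_t\in\{\mathrm U,\mathrm D\}.$$
Its *sign* $\varepsilon$ is $+1$ if $v_t=\mathrm U$, and $-1$ otherwise. The round is *active* if some D comes after some U, and *passive* otherwise.

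**Lemma 4.** *Apply a round of sign $\varepsilon$ to a lone particle on post $i$.*

1. *If the round is active and $\sigma_i$ is $\times$ or $\star$, then the first D after a U drops the particle into the pit or the exit, respectively.*
2. *If the round is active and $\sigma_i$ is $+$, then the particle ends on post $i+1$.*
3. *If the round is passive or $\sigma_i$ is $-$, then the particle ends on post $i+\varepsilon$.*

*In cases 2 and 3, every move leaves the particle in row $4i-3$ or $4i+3$. If the stated post does not exist, the particle ends on the spine.*

*Proof.* Row $4i-3$ consists of the bottom node of post $i$, a spine node, and a node of post $i-1$ if that post exists. Row $4i+3$ consists of the nook of post $i$ if there is one, the top node of post $i$, a spine node, and a node of post $i+1$ if that post exists. The final move $\bar o$ therefore leads from the former row to post $i-1$ and from the latter to post $i+1$. If that post is missing, the move ends on the spine.

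If $\sigma_i$ is $-$, then $o$ is blocked at both ends of the post, so $v_t$ determines the row.

Otherwise, the particle rests at the bottom of the post as long as all vertical moves are D. The first U takes it to the top, and a subsequent $o$ takes it into the nook. There, U and $o$ are blocked. For the letter $+$, D is blocked as well. For $\times$ and $\star$, D moves the particle down by exactly one node, into row $4i+2$. ∎

#### Assembling the environment

Fix an instance as in Lemma 3. For each element $e\in[n]$, form a word of length $N=3m+4$. It consists of three-letter *blocks* numbered $0,\dots,m$, followed by one $\times$. Block $j$ occupies positions $3j,3j+1,3j+2$ and is given by Table 2.

| Block | $e\in A$ | $e\notin A$ |
|---|:---:|:---:|
| $j=0$, with $A:=Y$ | × × ⋆ | ⋆ × × |
| Instruction $j$ is *add $A$* | + × × | − × − |
| Instruction $j$ is *remove $A$* | × × − | + × + |

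*Table 2. Block $j$ of the word for element $e$.*

Stack the $n$ strips from bottom to top in the order $0,\dots,n-1$, with their spines at $x=0$ and one empty row between neighbors. Add a vertical segment $S$ at $x=-5$ that spans all these rows and continues for $2n$ more nodes at each end. Every strip has exactly one exit, which joins it to $S$. The result is an environment $B$ of width 9 with leftmost column $S$. It has $O(nN)$ nodes and can be computed in polynomial time.

To see that $B$ is simple, note that every row of a strip is an interval containing $x=0$. From a point of $\mathbb Z^2\setminus V$ to the left of a strip, with $x\ge-4$, walk left to $x=-4$. Then walk vertically, away from that strip's exit, to a row that meets no strip. From there, as from all other points of $\mathbb Z^2\setminus V$ with $x\ge-4$, the way to the right is clear and leads out of the bounding box of $B$. The points of $\mathbb Z^2\setminus V$ with $x\le-5$ already lie outside that box.

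#### Executing instructions

For $X\subseteq[n]$ and a *counter* $c\in[0,3m+1]$, a configuration is in *state $(X,c)$* if it has one particle in each strip $e$, standing
$$\text{on post } c \text{ if } e\notin X,\qquad\text{and on post } c+2 \text{ if } e\in X.$$
All particles are then on the same side of their spines, so they agree on what a round is. They cannot interact before one of them has entered $S$.

The initial configuration $C$ is in state $(X_0,0)$, with every particle at the bottom of its post.

**Lemma 5.** *Consider a configuration in state $(X,c)$ with $X$ reachable.*

1. *A passive round of sign $\varepsilon$ leads to state $(X,c+\varepsilon)$ if $c+\varepsilon\in[0,3m+1]$. Otherwise, it leaves a particle on a spine.*
2. *All particles avoid posts with letter $\times$ if and only if*
   - *(a) $c=0$ and $X=Y$, or*
   - *(b) $c=3j$ for an instruction $j$ that applies to $X$.*
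3. *In case (b), let $X'$ be the result of the instruction. An active round of sign $+1$ leads to $(X,c+1)$. An active round of sign $-1$ leads to $(X',c-1)$ or $(X',c+1)$.*

*Proof.* Since $\emptyset\ne X\ne[n]$, some particle stands on a post numbered $c$ and another on a post numbered $c+2$. Part 1 now follows from Lemma 4.

Every position congruent to 1 modulo 3 carries $\times$ in all words. Avoiding it at both $c$ and $c+2$ forces $c=3j$ with $0\le j\le m$. Particle $e$ then stands on the first letter of block $j$ if $e\notin X$, and on the third if $e\in X$. The three rows of Table 2 thus avoid $\times$ exactly if $X=Y$, $A\cap X=\emptyset$, and $A\subseteq X$, respectively. This proves part 2.

In case (b), all particles stand on $+$ or $-$. By Lemma 4, an active round of sign $+1$ raises every post number by one. An active round of sign $-1$ raises it on $+$ and lowers it on $-$.

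- For *add $A$*, the particles of $A$ go from $c$ to $c+1=(c-1)+2$, and all others go down by one. This is state $(X\cup A,c-1)$.
- For *remove $A$*, the particles of $A$ go from $c+2$ to $c+1$, and all others go up by one. This is state $(X\setminus A,c+1)$. ∎

#### Reaching the leftmost column

Call a configuration *failed* if an end of a spine or of a pit is occupied. By Observation 1, failure is permanent.

**Lemma 6.** *Start from $C$.*

1. *If $Y$ is reachable, then some move sequence keeps all particles outside $S$ until its last move, which brings all of them into $S$.*
2. *If some move sequence brings a particle into $S$, and the configuration is not failed when this first happens, then $Y$ is reachable.*

*Proof.* For part 1, the passive rounds $\mathrm U\bar o$ and $\mathrm D\bar o$ let us set the counter to any value in $[0,3m+1]$. At $c=3j$, the round $\mathrm U\,o\,\mathrm D\,\bar o$ executes instruction $j$ whenever it applies. We can therefore reach state $(Y,0)$. All particles now stand on $\star$, to the right of their spines. The moves URD drop them into the exits, and L takes them to $S$.

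For part 2, let $w$ be the sequence up to and including the first move that brings a particle into $S$. That move is L, and no configuration along $w$ is failed. We may assume that $w$ alternates. Since D does not change $C$, we may also assume that it starts with a vertical move.

Then $w$ splits into rounds: the first ends with the first L, the second with the next R, and so on. The last round may be unfinished, in which case it ends with $o$. We treat it as a prefix of the round obtained by appending $\mathrm U\bar o$, which does not affect whether it is active.

Suppose that $Y$ is not reachable. Consider a round of $w$ that starts in a state $(X,c)$ with $X$ reachable, as the first round does.

- **The round is active.** A particle on $\times$ would drop into a pit, and the following horizontal move of $w$ would cause failure. So no particle stands on $\times$. As $X\ne Y$, we are in case (b) of Lemma 5. The round leads to a state with a reachable set.
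- **The round is passive.** It leads to a state with the same set $X$, or leaves a particle on a spine.

In either case, Lemma 4 keeps all particles in odd rows of their strips. These rows contain no exit, so no particle enters $S$. Hence $w$ finishes the round and continues with a vertical move. That move would cause failure if a particle were on a spine.

Thus $w$ has a next round, which again starts in a state with a reachable set. By induction, $w$ has infinitely many rounds, a contradiction. ∎

*Proof of Theorem 2.* If $Y$ is reachable, part 1 of Lemma 6 brings all particles into $S$. Conversely, a configuration with all particles in $S$ is not failed, so no earlier configuration was failed. Part 2 then shows that $Y$ is reachable. The theorem follows from Lemma 3. ∎

The standard problems need no change to the environment. Let $p$ be the $n$th node of $S$ from the top.

**Corollary 7.** *Occupancy, Relocation, and Reconfiguration are PSPACE-complete in FT for simple environments of width 9.*

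*Proof.* If $Y$ is reachable, append U to the sequence from part 1 of Lemma 6. The particles then fill the top $n$ nodes of $S$ in the order of their strips, with particle 0 at $p$. Call this configuration $C'$.

Conversely, suppose that $p$ becomes occupied. It has no horizontal neighbor, so this first happens through a vertical move, which packs the particles in $S$ against one end. The node $p$ is at least the $n$th from either end. Hence all $n$ particles are in $S$, and $Y$ is reachable by the proof of Theorem 2.

Each of the three goals is therefore attainable exactly if $Y$ is reachable: occupying $p$, bringing particle 0 to $p$, and producing $C'$ (with or without labels). ∎

#### A note on monotone environments

Theorem 2 also holds for environments in which every row is a single interval. Delete $S$ and join the spines into one by filling the nodes between them. The leftmost column now consists of the left ends of the exits. The joint spine is still a trap, and particles stay in their own strips until a failure occurs. Lemma 6 and the proof of Theorem 2 therefore apply unchanged, with the new leftmost column in place of $S$.

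### 3.2 PSPACE-completeness of Vacancy

We return to the environment $B$ and the node $p$, and call free nodes *gaps*. An S1 move acts as follows on a parallel segment that contains a gap. It deletes the foremost gap, inserts a gap at the rear end, and preserves the order of everything else. In particular, a gap that is alone in its segment moves like a full tilt particle under the opposite move [5].

**Theorem 8.** *Vacancy is PSPACE-complete in S1 for simple environments of width 9.*

*Proof.* Exchange the occupied and free nodes of $C$, so that there are $n$ gaps, and ask whether $p$ can be freed. Up to and including the first move that brings a gap into $S$, the gaps behave like the particles of Section 3.1 with all directions reversed.

If $Y$ is reachable, Lemma 6 brings all gaps into $S$. Each further D transfers the lowest gap to the top of $S$, so $p$ is free after $n$ such moves.

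For the converse, we claim that every gap in $S$ always has either no particle or at least $n$ particles above it in $S$. This is automatic for gaps below the top $2n$ nodes, since there are only $n$ gaps in total. The top $2n$ nodes initially contain no gap, and horizontal moves do not affect them. A vertical move transfers at most one gap to an end of $S$, where the claim holds. It preserves the number of particles above every other gap. This proves the claim.

Now suppose that $p$ is free. Only $n-1$ nodes of $S$ lie above it, so by the claim they are all free. Thus all $n$ gaps are in $S$.

Observation 1 also holds for gaps in S1: a perpendicular move does not affect the ends of a trap, and a parallel move puts a gap at its rear end. Hence no gap has ever been at an end of a spine or of a pit. By part 2 of Lemma 6, $Y$ is reachable. ∎

## 4 Conclusions

The hardness of tilt problems in simple environments rests on a small effect. After a move up and a move down, a particle caught in a nook leaves its post at the top, while a particle without a nook leaves at the bottom. This suffices to update bits stored as offsets from a common counter.

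We have not tried to minimize the width. What is the smallest width at which Occupancy in simple environments is PSPACE-complete? Our strips also contain $2\times2$ squares. Does PSPACE-hardness persist when the environment is a tree?

**AI statement.** This paper was written by an AI system. Its proofs have not been machine-checked.
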